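\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\d{\mathrm{d}}
\def\E{\mathbb E}
\def\p{\mathbb P}
\def\e{\mathrm{e}}
\def\La{\Lambda}
\def\veps{\varepsilon}
\def\S{\mathcal S}
\def\A{\mathscr A}
\def\K{\mathcal K}
\def\one{\mathbf 1}

\numberwithin{equation}{section}

\begin{document}

\title{Permanence, extinction and null recurrence of\\ regime-switching predator-prey models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the long-time behavior of a regime-switching predator-prey model with
Beddington-DeAngelis functional response for all parameter values, including the two critical
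cases, and for every correlation of the driving Brownian motions. Suppose that white noise acts
on at least one species in at least one environment. Above the invasion threshold of the predator
the model is exponentially ergodic, and at the threshold it is null recurrent. In the latter case
the predator tends to zero in probability but almost surely keeps coming back, its rescaled
logarithm converges to a reflected Brownian motion, and its positive moments are asymptotic to
constant multiples of $t^{-1/2}$. The proofs combine a Poisson equation for the prey with the
strong renewal theorem of index $1/2$.
\end{abstract}

\section{Introduction}

The survival of a predator depends on how fast it can grow while it is rare, and in a fluctuating
environment this rate is an average over good and bad periods. Let $X_t$ and $Y_t$ be the sizes of
a prey and of its predator, let $\La_t$ be the state of the environment, and put
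$Z_t=(X_t,Y_t,\La_t)$. The regime-switching model with Beddington-DeAngelis functional response is
\begin{equation}\label{model}
\begin{cases}
\d X_t=X_t\Big(a_1(\La_t)-b_1(\La_t)X_t-\dfrac{c_1(\La_t)Y_t}{D(Z_t)}\Big)\d t
 +\alpha(\La_t)X_t\,\d B_1(t),\\[3mm]
\d Y_t=Y_t\Big(-a_2(\La_t)-b_2(\La_t)Y_t+\dfrac{c_2(\La_t)X_t}{D(Z_t)}\Big)\d t
 +\beta(\La_t)Y_t\,\d B_2(t),
\end{cases}
\end{equation}
where $D(x,y,i)=m_1(i)+m_2(i)x+m_3(i)y$. Here $(\La_t)$ is an irreducible Markov chain on
$\S=\{1,\dots,N\}$, $N\ge1$, with $Q$-matrix $(q_{ij})$ and stationary distribution $(\mu_i)$. It is
independent of $(B_1,B_2)$, a planar Brownian motion with standard components and correlation
$\rho\in[-1,1]$. The functions $a_k,b_k,c_k,m_l$ are positive, while $\alpha,\beta$ are real and
may vanish. The initial state $(x_0,y_0,\La_0)$ is a point of $E=(0,\infty)^2\times\S$.

Two numbers govern this model: the growth rate $\lambda_0$ of a rare prey and the invasion rate
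$\lambda$ of a rare predator, both defined below. For $N=1$, Du-Dang-Yin \cite{DDY} identified
$\lambda$ as the threshold between extinction and ergodicity, for independent or identical
Brownian motions. For general $N$, Bao-Shao \cite[Theorem 1.1 and the closing remark]{BS} proved
that both species die out if $\lambda_0<0$; that only the predator dies out if
$\lambda_0>0>\lambda$; and that, if $\lambda_0,\lambda>0$, both upper limits are positive and a
stationary distribution exists. Away from the thresholds there is now a general theory.
Hening-Nguyen \cite{HN} obtained extinction rates and exponential ergodicity for nondegenerate
Kolmogorov systems, and switching is included in Nguyen-Yin-Zhu \cite[Chapter 12]{NYZ}.
Bena\"im \cite{Ben} developed an abstract theory of persistence which allows degenerate noise
when suitable accessibility and bracket conditions can be verified; see
Bena\"im-Colombo-Strickler \cite{BCS} for a predator-prey example. Recently Bena\"im-Hahn-Tough
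\cite{BHT} upgraded almost sure extinction to convergence in distribution.

Less is known at a threshold. Nguyen-Nguyen-Yin \cite{NNY} treated the critical case of a chemostat
model, and Nguyen-Strickler \cite{NS} gave a general method showing that a critical population
tends to zero in time average. Such a conclusion does not say whether the population itself tends
to zero, nor how fast its mean decays. For instance, let $\S$ consist of a rainy season, in which
the predator can invade, and a dry season, in which it cannot, and let the dry season be just long
enough to make $\lambda=0$. Does the predator die out? In this work we answer this question and
determine the exact rate of decay.

To state the results, set $r_1=a_1-\frac12\alpha^2$, $r_2=a_2+\frac12\beta^2$, and
\[
\lambda_0=\sum_i\mu_ir_1(i),\qquad \bar r_2=\sum_i\mu_ir_2(i),\qquad
\sigma_0^2=\sum_i\mu_i\Big(\alpha^2(i)+\sum_jq_{ij}(\xi_j-\xi_i)^2\Big),
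\]
where $\xi$ solves $Q\xi=r_1-\lambda_0$. In the absence of predators the prey follows
\begin{equation}\label{phi}
\d\varphi_t=\varphi_t\big(a_1(\La_t)-b_1(\La_t)\varphi_t\big)\d t+\alpha(\La_t)\varphi_t\,\d B_1(t),
\qquad\varphi_0=x_0.
\end{equation}
If $\lambda_0>0$, then $(\varphi_t,\La_t)$ has a unique stationary distribution $\pi^\varphi$ on
$(0,\infty)\times\S$, and we put
\[
g(x,i)=-r_2(i)+\frac{c_2(i)x}{m_1(i)+m_2(i)x},\qquad \lambda=\pi^\varphi(g).
\]
Let $\A_0$ be the generator of $(\varphi_t,\La_t)$, and let $\chi$ be the solution of
$\A_0\chi=\lambda-g$ constructed in Lemma \ref{poisson}. The function $\chi_u=x\partial_x\chi$ is
nonnegative and bounded. Omitting the argument $i$ of the coefficients, define
\begin{align}
\gamma(x,i)&=(\alpha\chi_u+\rho\beta)^2+(1-\rho^2)\beta^2+\sum_jq_{ij}\big(\chi(x,j)-\chi(x,i)\big)^2,
\qquad\sigma^2=\pi^\varphi(\gamma),\label{gamma}\\
h(x,y,i)&=y\Big(b_2+\frac{c_2m_3x}{(m_1+m_2x)D}+\frac{c_1\chi_u}{D}\Big).\label{h}
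\end{align}
The ratio $h/y$ lies between two positive constants. Its three terms account for competition among
predators, their mutual interference, and the depletion of the prey. Below, $w$ is a standard
Brownian motion and $\Rightarrow$ denotes convergence in law; for processes the space is
$C[0,\infty)$. The only condition on the noise that we shall use is
\begin{equation}\label{noise}
\alpha^2(i)+\beta^2(i)>0\quad\text{for at least one }i\in\S,
\end{equation}
and the first theorem does not assume even this.

\begin{thm}\label{main}
For every initial state in $E$ the following assertions hold.
\begin{itemize}
\item[$(i)$] If $\lambda_0<0$, then $t^{-1}\ln X_t\to\lambda_0$ and $t^{-1}\ln Y_t\to-\bar r_2$ a.s.
\item[$(ii)$] If $\lambda_0=0$, then $\sigma_0>0$, $t^{-1}\ln Y_t\to-\bar r_2$ a.s.,
$\limsup_{t\to\infty}X_t>0$ a.s., and
\[
\big(n^{-1/2}\ln X_{nt}\big)_{t\ge0}\Rightarrow-\sigma_0|w|,\qquad
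\E\big[b_1(\La_t)X_t\big]\sim\frac{\sigma_0}{\sqrt{2\pi t}}.
\]
\item[$(iii)$] If $\lambda_0>0$ and $\lambda<0$, then $t^{-1}\ln Y_t\to\lambda$ and
$X_t/\varphi_t\to1$ a.s.
\item[$(iv)$] If $\lambda_0>0$ and $\lambda=0$, then $Y_t\to0$ and $X_t/\varphi_t\to1$ in probability.
If $\sigma=0$, then $Y_t=O(1/t)$ a.s. If $\sigma>0$, which is always the case under \eqref{noise},
then a fixed compact subset of $E$ is a.s.\ visited at arbitrarily large times, and
\[
\Big(\frac{\ln Y_{nt}}{\sqrt n}\Big)_{t\ge0}\Rightarrow-\sigma|w|,\qquad
\frac1{\sqrt t}\int_0^th(Z_s)\,\d s\Rightarrow\sigma|w(1)|.
\]
\item[$(v)$] If $\lambda_0>0$ and $\lambda>0$, then $t^{-1}\int_0^th(Z_s)\d s\to\lambda$ a.s.,
$\sup_t\E(X_t^{-\theta}+Y_t^{-\theta})<\infty$ for some $\theta>0$, a fixed compact subset of $E$ is
a.s.\ visited at arbitrarily large times, and $(Z_t)$ has a stationary distribution on $E$.
\end{itemize}
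\end{thm}

\begin{thm}\label{main2}
Assume $\lambda_0>0$ and \eqref{noise}, and let $P_t$ be the transition kernel of $(Z_t)$ on $E$.
\begin{itemize}
\item[$(i)$] If $\lambda>0$, then the stationary distribution $\nu$ on $E$ is unique, $\nu(h)=\lambda$,
and there is $c>0$ such that $\|P_t(z,\cdot)-\nu\|_{\rm TV}\le C(z)\e^{-ct}$ for all $z\in E$, $t\ge0$.
\item[$(ii)$] If $\lambda=0$, then $(Z_t)$ is Harris recurrent and has a unique $\sigma$-finite
invariant measure $\nu$ with $\nu(h)=1$. This measure has infinite mass. For every $p>0$ and $z\in E$
we have $\nu(y^p)<\infty$ and
\begin{equation}\label{llt}
\lim_{t\to\infty}\ \sup_{|f|\le y^p}\Big|\sqrt t\,P_tf(z)-\frac{\sigma}{\sqrt{2\pi}}\,\nu(f)\Big|=0.
\end{equation}
In particular, $\E Y_t^p\sim\sigma\nu(y^p)/\sqrt{2\pi t}$ and $\E h(Z_t)\sim\sigma/\sqrt{2\pi t}$.
\end{itemize}
\end{thm}

These theorems are proved in the next section. They turn the sufficient conditions of \cite{BS}
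into necessary and sufficient ones: under \eqref{noise}, $X_t\to0$ a.s.\ if and only if
$\lambda_0<0$, and $Y_t\to0$ a.s.\ if and only if either $\lambda_0\le0$ or $\lambda_0>0>\lambda$.
In all other cases the corresponding event has probability zero. For nondegenerate noise, the
noncritical assertions belong to the theory cited above. To our knowledge the pathwise behavior,
null recurrence and decay rates in the critical cases are new even for $N=1$, and so is
Theorem \ref{main2}$(i)$ under the sole condition \eqref{noise}.

The critical behavior has one-dimensional relatives in random affine recursions \cite{Bur}, in
on-off intermittency of random interval maps \cite{GH}, and in the $t^{-1/2}$ survival probability of
critical branching processes in a random environment \cite{Koz}. The additional difficulty here is
that the predator changes its own environment by depleting the prey. Correcting $\ln Y_t$ by the
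solution of a Poisson equation, a classical device (cf.\ \cite{Bha}), collects this feedback into the
single term $h$. We also use the integrated comparison of $X_t$ with $\varphi_t$ from \cite{DDY,BS},
the splitting technique of Athreya-Ney \cite{AN} and Nummelin \cite{Num}, and the strong renewal
theorem of Caravenna-Doney \cite{CD}.

\section{Proof of the main results}

For a function $a$ on $\S$ write $\hat a=\min a$ and $\check a=\max a$. The positive constants $c,C$
may change from line to line. We use the coordinates $u=\ln x$, $v=\ln y$, in which the noise is
additive and the drift is
\[
F=r_1-b_1x-c_1y/D,\qquad G=-r_2-b_2y+c_2x/D.
\]
These functions are smooth, bounded above, and bounded wherever $x$ and $y$ are bounded. Hence
\eqref{model} has a unique global solution in $E$, which depends continuously on the initial point
and on the paths of the noise. The generators are
\[
\A=F\partial_u+G\partial_v+\tfrac12\big(\alpha^2\partial_u^2+2\rho\alpha\beta\partial_u\partial_v
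+\beta^2\partial_v^2\big)+Q,\qquad
\A_0=(r_1-b_1x)\partial_u+\tfrac12\alpha^2\partial_u^2+Q.
\]

We record some standard facts. For $p>0$ we have $\A_0x^p\le C-x^p$ and $\A y^p\le C-y^p$, so the
positive moments of $\varphi_t$ and $Y_t$ are bounded in $t$. If $V\ge0$ and $\A V\le C$, the maximal
inequality and the Borel-Cantelli lemma along dyadic times give
\begin{equation}\label{max}
\sup_{s\le t}V(Z_s)=O(t^2)\quad\text{a.s.}
\end{equation}
Call a $C^2$ function $f$ \emph{tame} if $\partial_uf$, $\partial_vf$ and the differences
$f(\cdot,j)-f(\cdot,i)$ are bounded. In this case $\Gamma f=\A f^2-2f\A f$ is bounded, and
\begin{equation}\label{exp}
\e^{-pf}\A\e^{pf}=p\A f+\tfrac12p^2\,\Gamma f+O(p^3),\qquad0<p\le1,
\end{equation}
uniformly on $E$. Also $M_t=f(Z_t)-f(Z_0)-\int_0^t\A f(Z_s)\d s$ is a martingale with bounded jumps
and $\langle M\rangle_t=\int_0^t\Gamma f(Z_s)\d s$. Thus $M_t/t\to0$ a.s. If
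$\langle M\rangle_t/t\to\varsigma^2$ a.s.\ for a constant $\varsigma$, then
$(n^{-1/2}M_{nt})_{t\ge0}$ converges in law to $\varsigma w$ \cite[Theorem 7.1.4]{EK}.

We begin with the auxiliary process. Let
\[
R_t=\int_0^tr_1(\La_s)\d s+\int_0^t\alpha(\La_s)\d B_1(s),\qquad
\ell_t=\int_0^tb_1(\La_s)\e^{R_s}\d s.
\]
The solution of \eqref{phi} starting from $x$ satisfies
\begin{equation}\label{explicit}
\varphi^x_t=\frac{x\e^{R_t}}{1+x\ell_t},\qquad
\int_0^tb_1(\La_s)\varphi^x_s\d s=\ln(1+x\ell_t),\qquad
J_t:=\partial_u\ln\varphi_t^x=\frac1{1+x\ell_t}.
\end{equation}
Since $R_t/t\to\lambda_0$, we have $t^{-1}\ln(1+x\ell_t)\to\max(\lambda_0,0)$ a.s. Moreover,
\begin{equation}\label{L1}
\int_0^\infty b_1(\La_t)|\varphi_t^x-\varphi_t^{x'}|\,\d t\le|\ln x-\ln x'|.
\end{equation}

\begin{lem}\label{compare}
The process $\Delta_t=\ln(\varphi_t/X_t)$ is nonnegative, and for $s\le t$,
\begin{equation}\label{Delta}
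\Delta_t+\int_s^tb_1(\La_r)(\varphi_r-X_r)\d r
=\Delta_s+\int_s^t\frac{c_1(\La_r)Y_r}{D(Z_r)}\d r\le\Delta_s+C\int_s^tY_r\d r.
\end{equation}
If $\int_0^\infty Y_t\d t<\infty$, then $\Delta_t$ has a finite limit, which is zero when
$\int_0^\infty\varphi_t\d t=\infty$. All negative moments of $X_t$ are bounded on bounded time
intervals.
\end{lem}

\begin{proof}
The noise cancels in $\Delta$, and $\Delta'=-b_1\varphi(1-\e^{-\Delta})+c_1Y/D$. This is positive when
$\Delta\le0$, which gives $\Delta\ge0$ and \eqref{Delta}. If $\int_0^\infty Y_t\d t<\infty$, both
integrals in the identity converge as $t\to\infty$. So $\Delta_t$ converges and
$\int_0^\infty\varphi_t(1-\e^{-\Delta_t})\d t<\infty$, proving the second claim. The last claim follows
from $\Delta_t\le Ct$ and \eqref{explicit}.
\end{proof}

Let $\mathscr G$ be the class of bounded $C^2$ functions $f(x,i)$ with
$|\partial_uf|+|\partial_u^2f|\le Cx$. It contains $g$, the constants, and the smooth functions with
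compact support in $(0,\infty)\times\S$.

\begin{lem}\label{poisson}
Let $\lambda_0>0$. Then $(\varphi_t,\La_t)$ has a unique stationary distribution $\pi^\varphi$ on
$(0,\infty)\times\S$. Its law converges weakly to $\pi^\varphi$, and so do, a.s., its empirical
measures. If $P^0_t$ is its semigroup and $f\in\mathscr G$, then
\[
\chi_f(x,i)=\int_0^\infty\big(P_t^0f(x,i)-P_t^0f(1,1)\big)\d t
\]
is tame, is bounded on $[1,\infty)\times\S$, and solves $\A_0\chi_f=\pi^\varphi(f)-f$. The function
$\chi:=\chi_g$ is nondecreasing in $x$, and hence bounded above.
\end{lem}

\begin{proof}
Extend $\La$ and the increments of $B_1$ to stationary processes on $\R$. The formula
$1/\varphi^*_t=\int_{-\infty}^tb_1(\La_s)\e^{R_s-R_t}\d s$ defines a stationary ergodic solution of
\eqref{phi}; let $\pi^\varphi$ be the law of $(\varphi_0^*,\La_0)$. Conditioning on $\La_0$ and using
\eqref{L1} and Birkhoff's theorem, we obtain the convergence of the empirical measures.

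Couple two solutions by using the same $B_1$, and chains that move independently until their
meeting time $T$ and together afterwards. The time $T$ has finite mean and is independent of $B_1$.
Since $J_t\to0$, the ratio of the two solutions tends to one. This proves convergence in law and
uniqueness. If both solutions start from the same $x$, then \eqref{explicit} gives
\[
|\ln\varphi_T-\ln\varphi'_T|\le2\sup_{s\le T}|R_s-R'_s|+\ln(\check b_1/\hat b_1).
\]
The right-hand side is integrable and does not depend on $x$. Applying \eqref{L1} from time $T$
onwards, we find
\[
\int_0^\infty|P^0_tf(x,i)-P^0_tf(x,j)|\d t\le C,\qquad
\int_0^\infty|P^0_tf(x,i)-P^0_tf(x',i)|\d t\le C|\ln x-\ln x'|,
\]
the second bound being immediate from \eqref{L1}. So $\chi_f$ is well defined, and its differences
in $i$ are bounded.

As $\partial_uJ_t=-J_t(1-J_t)$, the first two $u$-derivatives of $f(\varphi_t^x,\La_t)$ are bounded by
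$C\varphi_t^xJ_t$, and $\int_0^\infty b_1(\La_t)\varphi_t^xJ_t\d t=1$. For $x$ in a compact set,
$\varphi_t^xJ_t$ is at most a constant times its value at $x=1$. By dominated convergence, $\chi_f$ is
$C^2$ with bounded derivatives in $u$. For $x\ge1$ we have
$0\le\ln(\varphi_1^x/\varphi_1^1)\le\ln(1+1/\ell_1)$, which is integrable. Using \eqref{L1} from time
$1$ onwards, we see that $\chi_f$ is bounded on $[1,\infty)\times\S$.

Truncating the integral that defines $\chi_f$ and passing to the limit gives
$P^0_s\chi_f-\chi_f=\int_0^s(\pi^\varphi(f)-P^0_tf)\d t$. The Poisson equation follows on dividing by
$s$ and letting $s\downarrow0$. Finally, $g$ and $\varphi_t^x$ increase with $x$.
\end{proof}

\begin{lem}[Key lemma]\label{key}
Let $\lambda_0>0$ and $\Phi=\ln y+\chi(x,i)$. Then $\Phi$ is tame, and for some constant $K$,
\begin{equation}\label{keyeq}
\A\Phi=\lambda-h,\qquad\Gamma\Phi=\gamma,\qquad\hat b_2y\le h\le Ky.
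\end{equation}
If \eqref{noise} holds, then $\sigma>0$.
\end{lem}

\begin{proof}
We have $\A\Phi=G+\A_0\chi-\chi_uc_1y/D=\lambda-(g-G)-\chi_uc_1y/D$, which is $\lambda-h$ by \eqref{h}.
The rest of \eqref{keyeq} follows from \eqref{gamma} and $0\le\chi_u\le C$.

Assume \eqref{noise}. If $\alpha\equiv0$, then $\gamma\ge\beta^2$ and $\sigma>0$. Otherwise choose $i$
with $\alpha(i)\ne0$. In this environment $\ln\varphi$ is a nondegenerate diffusion, so $\pi^\varphi$
charges every nonempty open subset of $(0,\infty)\times\{i\}$. If $\sigma=0$, then
$\gamma(\cdot,i)\equiv0$. Thus $\chi_u(\cdot,i)$ is a constant $k$ and $Q\chi(\cdot,i)\equiv0$, and the
Poisson equation becomes $k(r_1(i)-b_1(i)x)=\lambda-g(x,i)$ for all $x>0$. This is impossible, since
$g(\cdot,i)$ is bounded and not constant.
\end{proof}

\begin{lem}\label{lyap}
Let $\lambda_0>0$. There are a function $W\ge|u|+\ln(1+y)-C$ and a number $\theta>0$ such that
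\begin{equation}\label{drift}
\A\e^{\theta W}\le C-c\,\e^{\theta W}.
\end{equation}
If $\lambda>0$, one can take $W\ge|u|+|v|-C$.
\end{lem}

\begin{proof}
Set $k_1=2\check b_1/\hat b_1$. By the definition of $\xi$ and the concavity of the logarithm,
\begin{gather*}
\A\big(-u+\xi_i+k_1\ln(1+x)\big)\le-\lambda_0+\omega(x)+Cy,\qquad
\omega(x):=\frac{x(\check b_1+k_1\check a_1-\check b_1x)}{1+x},\\
\A\ln(1+y)\le-(\hat a_2\wedge\hat b_2)y+C(x\wedge1)(y\wedge1).
\end{gather*}
For $p\ge0$ consider the tame function $W=-u+\xi_i+k_1\ln(1+x)+k_2\ln(1+y)-p\Phi$. If $k_2\ge p+1$ is
large enough, \eqref{keyeq} yields
\[
\A W\le-\lambda_0-p\lambda+\omega(x)-y+C(x\wedge1)(y\wedge1).
\]
Note that $\omega(0+)=0$, $\omega(\infty)=-\infty$ and $\sup\omega<\infty$. For $p=0$ we get
$\A W\le-\lambda_0/2$ outside a set $\{1/L\le x\le L,\ y\le L\}$, on which $W$ is bounded. If
$\lambda>0$, take $p\ge1$ with $p\lambda\ge\sup\omega$. Then $\A W\le-\lambda_0/2$ also for small $y$,
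and hence outside a compact set. In both cases $\A W$ is bounded above, so \eqref{exp} gives
\eqref{drift} for small $\theta$. The lower bounds on $W$ hold because $k_1\ge2$, $k_2\ge p+1$, and
$\chi$ is bounded above.
\end{proof}

The next lemma is an approximate form of Skorokhod's reflection lemma. Write
$S_t^*=\sup_{s\le t}S_s$.

\begin{lem}\label{reflect}
Let $\zeta$ be a positive continuous function with $\ln\zeta_t=S_t-H_t+e_t$, where $H$ is absolutely
continuous, $H_0=0$ and $0\le H'\le K\zeta$. If $\sup_{s\le t}(|e_s|+\ln^+\zeta_s)=O(\ln t)$ as
$t\to\infty$, then
\[
H_t=S_t^*+O(\ln t),\qquad\ln\zeta_t=S_t-S_t^*+O(\ln t).
\]
\end{lem}

\begin{proof}
For $s\le t$ we have $H_t\ge H_s=S_s+e_s-\ln\zeta_s$, which gives the lower bound on $H_t$. For
$t>1/\zeta_0$, let $s$ be the last time in $[0,t]$ at which $\zeta_s\ge1/t$. Then
$H_t\le H_s+K\le S_s+e_s+\ln t+K$.
\end{proof}

We now prepare for the case $\lambda_0>0$, $\lambda=0$. For $f\in\mathscr G$ and $0<p\le1$, set
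$U_p=\exp(p\Phi+\frac12p^2\chi_f)$. Since $\A\chi_f=\pi^\varphi(f)-f+O(y)$, formulas \eqref{exp} and
\eqref{keyeq} and Lemma \ref{poisson} give
\begin{equation}\label{Up}
\frac{\A U_p}{U_p}=-ph+\frac{p^2}2\big(\pi^\varphi(f)+\gamma-f\big)+O(p^3+p^2y),\qquad
U_p\le Cy^p\big(1+x^{-Cp^2}\big),
\end{equation}
with constants depending on $f$ but not on $p$. As $\gamma$ is bounded and continuous, $\mathscr G$
contains functions $f\le\gamma$, and also functions $f\ge\gamma$, with $\pi^\varphi(f)$ arbitrarily
close to $\sigma^2$. Indeed, it suffices to approximate $\gamma$ and $\sup\gamma-\gamma$ from below
by smooth functions of compact support.

\begin{lem}\label{Psi}
Let $\lambda_0>0$, $\lambda=0$, $\sigma>0$ and $q\ge3$. For every sufficiently small $\theta>0$, put
$\eta=\theta^{3/2}$ and $V=y^\theta(x^{-\eta}+x)+y^q$. Then $\A V\le\min(CV,\,C-cV)$, and there are a
$C^2$ function $\Psi$ and a compact set $\K\subset E$ such that
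\begin{equation}\label{Psieq}
\sup\Psi<\infty,\qquad|\Psi|\le CV,\qquad\A\Psi\ge cV-C\one_\K.
\end{equation}
\end{lem}

\begin{proof}
Let $V_1=y^\theta(x^{-\eta}+x)$. We have $G\le-\hat a_2-\hat b_2y+C(x\wedge1)$ and
$-C-\check b_1x\le F\le C-\hat b_1x$. Therefore, for small $\theta$,
\[
\frac{\A(x^{-\eta}y^\theta)}{x^{-\eta}y^\theta}\le-\frac{\theta\hat a_2}2-\theta\hat b_2y+Cx,\qquad
\frac{\A(xy^\theta)}{xy^\theta}\le C-\hat b_1x-\theta\hat b_2y.
\]
It follows that, for some $L$,
\[
\A V_1\le-c(1+y)V_1+Cy^\theta\one_{[1/L,L]}(x),\qquad\A y^q\le Cy^q-cy^{q+1}.
\]
This proves the bounds on $\A V$.

Fix $f\in\mathscr G$ with $f\le\gamma$ and $\pi^\varphi(f)>0$. For small $\theta$, \eqref{Up} gives
\[
\A U_\theta\ge(c-Cy)U_\theta,\qquad U_\theta\le C\bar U,\qquad\bar U:=y^\theta(1+x^{-\eta/2}).
\]
Also $U_\theta\ge cy^\theta$ when $1/L\le x\le L$. Hence, for small $\delta>0$, the function
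$\Psi=U_\theta-\delta V_1-y^q$ satisfies
\[
\A\Psi\ge c\big((1+y)V_1+y^{q+1}\big)-C\big(y^q+y\bar U\big).
\]
The ratio $(y^q+y\bar U)/((1+y)V_1+y^{q+1})$ tends to zero at infinity in $E$. Indeed, it does so as
$x\to0$ or $x\to\infty$, uniformly in $y$, and as $y\to0$ or $y\to\infty$ with $x$ in a compact set.
Since $V\le C((1+y)V_1+y^{q+1})$, the last inequality in \eqref{Psieq} follows. The other two follow
from $U_\theta\le CV_1$ and $U_\theta-\delta V_1\le Cy^\theta$.
\end{proof}

The last lemma shows that \eqref{noise} can replace ellipticity.

\begin{lem}\label{minor}
Assume $\lambda_0>0$ and \eqref{noise}, and suppose that some compact set $\K_0\subset E$ is reached
a.s.\ from every initial state. Then there is a compactly supported probability measure $\varpi$ on
$E$ with the following property: for each compact $\K\subset E$ there is $T>0$ such that, for every
$T'\ge T$ and some $\veps>0$,
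\[
P_t(z,\cdot)\ge\veps\varpi\qquad\text{for all }z\in\K,\ t\in[T,T'].
\]
\end{lem}

\begin{proof}
Fix $i_0$ as in \eqref{noise}. Let $\mathcal N\subset\R^2$ be the range of the covariance matrix of
$(\alpha(i_0)B_1,\beta(i_0)B_2)$. It is either $\R^2$, or the line spanned by $\mathbf e=(0,1)$, or the
line spanned by $\mathbf e=(1,k)$ for some $k\in\R$.

(1) \emph{A smooth density.} We check that, in the environment $i_0$ and at every point,
$\mathbf e$ and the brackets $\partial_{\mathbf e}^n(F,G)$, $n\ge1$, span $\R^2$. For $\mathbf e=(0,1)$
this follows from $\partial_vF<0$. For $\mathbf e=(1,k)$ it suffices, by analyticity, to show that
\[
G-kF=-r_2-kr_1+(kb_1x-b_2y)+\frac{c_2x+kc_1y}{D}
\]
is not constant along any curve $s\mapsto(x\e^s,y\e^{ks})$. The last term is bounded. The term in
parentheses is unbounded unless $k=0$, or $k=1$ and $b_1x=b_2y$. In these two cases it is constant
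and the last term is strictly increasing. Thus the parabolic H\"ormander condition holds everywhere,
as it trivially does if $\mathcal N=\R^2$. By \cite[Theorem 3]{IK}, the diffusion frozen in the
environment $i_0$ has a transition density which is jointly smooth in $t>0$ and in both space
variables.

(2) \emph{An accessible point.} Say that $z'$ is accessible from $z$ if each neighborhood $O$ of $z'$
satisfies $P_t(z,O)>0$ for some $t>0$. For open $O$, the map $(t,z)\mapsto P_t(z,O)$ is lower
semicontinuous. So accessibility is transitive, and the set of points accessible from $z$ is closed.
As the noise is additive, the following moves lead to accessible points: changing the environment;
following the flow of $(F,G)$ in any environment; following it in the environment $i_0$ with an
additional smooth control in $\mathcal N$; and, as a limit of the last move, translating $(u,v)$ by a
vector of $\mathcal N$.

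We claim that some $z_*$ with environment $i_0$ is accessible from all of $\K_0$, and hence from all
of $E$. This is clear if $\mathcal N=\R^2$. If $\mathbf e=(0,1)$, then $\alpha(i_0)=0$. Hold $v=-L$ for
a time $L$, return to $v=0$, and let $L\to\infty$. Comparison with logistic equations shows that
$z_*=(a_1(i_0)/b_1(i_0),1,i_0)$ will do.

If $\mathbf e=(1,k)$, the quantity $v-ku$ is unchanged by translations and has derivative $G-kF$ during
the other moves. It can be decreased by any amount, as follows.
\begin{itemize}
\item If $k<0$, hold $u$ at a large value; if $k=0$, hold it at a very negative value. In both cases
$G-kF\le-c$.
\item If $k>0$, choose $j$ with $r_2(j)+kr_1(j)>0$, which is possible because
$\bar r_2+k\lambda_0>0$. Translate so that $x$ and $y$ are both very small, and follow the flow in the
environment $j$. Since $F$ and $G$ are bounded above, $x$ and $y$ can be kept small, and thus
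$G-kF\le-c$, for any prescribed time.
\end{itemize}
By continuity and a final translation, every point with a smaller value of $v-ku$ is accessible. So any
$z_*$ with environment $i_0$ at which $v-ku$ is below its minimum over $\K_0$ will do.

(3) \emph{Minorization.} The chain stays in $i_0$ up to time $t$ with probability $\e^{q_{i_0i_0}t}$.
By (1) there are an open set $O\ni z_*$, a normalized Lebesgue measure $\varpi$ on a closed ball, and
$\delta,\veps_1>0$ such that $P_t(z,\cdot)\ge\veps_1\varpi$ for $z\in O$ and $|t-1|\le\delta$. By (2),
$\varpi P_{s_0}(O)>0$ for some $s_0$. Iterating, we get
\[
P_t(z,\cdot)\ge\veps_n\varpi\qquad\text{for }z\in O,\quad|t-n-(n-1)s_0|\le n\delta,
\]
with $\veps_n>0$. These time intervals cover a half-line. Finally, by (2) and lower semicontinuity,
$\K$ is covered by finitely many open sets $O_l$ with $\inf_{z\in O_l}P_{s_l}(z,O)>0$ for some $s_l$.
The lemma follows from the Markov property.
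\end{proof}

We divide the proofs of the theorems into four propositions.

\begin{prop}\label{p1}
Assertions $(i)$ and $(ii)$ of Theorem \ref{main} hold.
\end{prop}

\begin{proof}
Let $\lambda_0\le0$. By \eqref{explicit}, $\int_0^t\varphi_s\d s=o(t)$ and
$t^{-1}\ln\varphi_t\to\lambda_0$ a.s. Since $X\le\varphi$,
\begin{equation}\label{Yupper}
\ln Y_t\le\ln y_0-\int_0^tr_2(\La_s)\d s+C\int_0^t\varphi_s\d s+\int_0^t\beta(\La_s)\d B_2(s).
\end{equation}
Hence $Y_t$ decays exponentially and $\int_0^\infty Y_t\d t<\infty$. The equation for $\ln Y_t$ now
gives $t^{-1}\ln Y_t\to-\bar r_2$. By Lemma \ref{compare}, $\Delta_t$ converges, and $(i)$ follows.

Let $\lambda_0=0$. Then $\sigma_0^2\ge\sum_i\mu_i\alpha^2(i)=2\sum_i\mu_ia_1(i)>0$. The process
$S_t=R_t-\xi_{\La_t}+\xi_{\La_0}$ is a martingale with bounded jumps, and
$\langle S\rangle_t/t\to\sigma_0^2$. By \eqref{max} for $\varphi$, Lemma \ref{reflect} applies to
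$\zeta=\varphi$ and $H_t=\ln(1+x_0\ell_t)$. The martingale central limit theorem and L\'evy's identity
$w-w^*\overset{d}{=}-|w|$ give
\[
(n^{-1/2}\ln\varphi_{nt})_{t\ge0}\Rightarrow-\sigma_0|w|,\qquad
t^{-1/2}H_t\Rightarrow\sigma_0|w(1)|.
\]
In particular $\int_0^\infty\varphi_t\d t=\infty$ a.s. So $\Delta_t\to0$ a.s., and the functional limit
theorem passes to $X$. For $x\le x_*:=\hat a_1/(2\check b_1)$ we have $\A_0x\ge\hat a_1x/2$. If $T_*$ is
the hitting time of $[x_*,\infty)$, Dynkin's formula gives $\E\int_0^{T_*}\varphi_t\d t<\infty$. Thus
$T_*<\infty$ a.s.\ from every initial state, and $\limsup X_t=\limsup\varphi_t\ge x_*$ a.s.

It remains to find the asymptotics of the mean. The solution $\bar\varphi_t=\e^{R_t}/\ell_t$ starting
from $+\infty$ dominates all others, and its moments are bounded for $t\ge1$. Put
$n_i(t)=\E[b_1(\La_t)\bar\varphi_t\mid\La_0=i]$ and $n(t)=\sum_i\mu_in_i(t)$. Restarting from $+\infty$
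at time $s<t$ shows that
\begin{equation}\label{restart}
n_i(t)\le\sum_j\p(\La_s=j\mid\La_0=i)\,n_j(t-s),\qquad
\E[\bar\varphi_t\mid\mathscr F_s]\le Cn(t-s),
\end{equation}
where $(\mathscr F_s)$ is the natural filtration. Hence $n$ is nonincreasing. When $\La_0$ has law $\mu$,
\[
\int_1^tn(s)\d s=\E\ln(\ell_t/\ell_1)\sim\sigma_0\sqrt{2t/\pi}.
\]
Here uniform integrability follows from
$0\le\ln(\ell_t/\ell_1)\le S_t^*+\ln t+C+|\ln\ell_1|$ and Doob's inequality. By the monotone density
theorem \cite[Theorem 1.7.2]{BGT}, $n(t)\sim\sigma_0/\sqrt{2\pi t}$. Taking $s$ large in
\eqref{restart} gives $\limsup n_i/n\le1$ for every $i$. Since $\sum_i\mu_in_i/n=1$, we get $n_i\sim n$.

Next, $\int_0^t\varphi_s\d s\le C(1+S_t^*+\ln(1+t))$. So \eqref{Yupper} and the exponential martingale
inequality give $\p(Y_t>\e^{-\hat a_2t/2})\le C\e^{-ct}$. As $\E Y_t^4$ is bounded,
$\E Y_t^2\le C\e^{-ct}$. By \eqref{explicit} and \eqref{Delta},
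\[
0\le\bar\varphi_t-X_t\le\bar\varphi_t\Big(\frac1{1+x_0\ell_s}+1\wedge\Delta_s+C\int_s^tY_r\d r\Big).
\]
Take expectations, using \eqref{restart} for the first two terms and for $r\le t/2$, and the
Cauchy-Schwarz inequality for $r>t/2$. We obtain
\[
\limsup_{t\to\infty}\sqrt t\,\E(\bar\varphi_t-X_t)\le
C\,\E\Big[\frac1{1+x_0\ell_s}+1\wedge\Delta_s+\int_s^\infty Y_r\d r\Big].
\]
The right-hand side tends to zero as $s\to\infty$, which completes the proof.
\end{proof}

\begin{prop}\label{p2}
Assertions $(iii)$--$(v)$ of Theorem \ref{main} hold. In each of these cases
$\limsup_{t\to\infty}X_t>0$ a.s.
\end{prop}

\begin{proof}
By \eqref{drift}, $\sup_t\E X_t^{-\theta}<\infty$, and Fatou's lemma gives $\limsup X_t>0$ a.s. Set
$H_t=\int_0^th(Z_s)\d s$. By Lemma \ref{key},
\[
\ln Y_t=S_t-H_t+\Phi(Z_0)-\chi(X_t,\La_t),\qquad S_t=\lambda t+M_t,
\]
where $M$ is a martingale with bounded jumps and $\langle M\rangle_t=\int_0^t\gamma(X_s,\La_s)\d s$.
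Lemma \ref{lyap} and \eqref{max} give $\sup_{s\le t}(|\ln X_s|+\ln^+Y_s)=O(\ln t)$ a.s. Since
$|\chi|\le C(1+|u|)$, Lemma \ref{reflect} yields, whatever the sign of $\lambda$,
\begin{equation}\label{approx}
\ln Y_t=S_t-S_t^*+O(\ln t),\qquad H_t=S_t^*+O(\ln t)\qquad\text{a.s.}
\end{equation}

If $\lambda<0$, this gives $t^{-1}\ln Y_t\to\lambda$, and $X_t/\varphi_t\to1$ by Lemma \ref{compare}.
If $\lambda>0$, it gives $H_t/t\to\lambda$. In this case $\e^{\theta W}$ in Lemma \ref{lyap} has compact
sublevel sets in $E$. The rest of $(v)$ therefore follows from \eqref{drift}, Dynkin's formula and the
Krylov-Bogolyubov theorem.

Let $\lambda=0$. Then $H_t=o(t)$, so $\int_0^t(\varphi_s-X_s)\d s=o(t)$ by \eqref{Delta}. Testing with
bounded Lipschitz functions of $x$, we see that the empirical measures of $(X_t,\La_t)$ converge weakly
to $\pi^\varphi$ on $[0,\infty)\times\S$, and hence on $(0,\infty)\times\S$. Thus
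$\langle M\rangle_t/t\to\sigma^2$ a.s.

Suppose that $\sigma>0$. The two limit theorems in $(iv)$ follow from \eqref{approx} and the martingale
central limit theorem. In particular, $Y_t\to0$ in probability and $\int_0^\infty Y_t\d t=\infty$ a.s.
Let $V$ and $\K$ be as in Lemma \ref{Psi}, and let $T_\K$ be the hitting time of $\K$. Dynkin's formula
gives $c\,\E\int_0^{T_\K}V(Z_t)\d t\le\sup\Psi-\Psi(Z_0)$. Since $y\le V$, we must have $T_\K<\infty$
a.s., from every initial state. By the Markov property, $\K$ is visited at arbitrarily large times.

Suppose that $\sigma=0$. Then $\alpha\equiv\beta\equiv0$ by Lemma \ref{key}, and the stationary solution
$\varphi^*$ stays in a compact subset of $(0,\infty)$. The martingale
$\chi(\varphi_t^*,\La_t)-\chi(\varphi_0^*,\La_0)+\int_0^tg(\varphi_s^*,\La_s)\d s$ has variance
$\sigma^2t=0$. Together with \eqref{L1}, this shows that $\int_0^tg(\varphi_s,\La_s)\d s$ is a.s.\
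bounded in $t$. Put $A_t=\int_0^t(g(\varphi_s,\La_s)-G(Z_s))\d s$. Then $A'\ge\hat b_2Y$, and
$Y_t\e^{A_t}$ stays between two positive random constants. So $(\e^{A})'$ is bounded away from zero,
and $Y_t=O(1/t)$.

In both cases $\E Y_t\to0$, since $\E Y_t^2$ is bounded. For $T>0$, compare $X_{t+T}$ and
$\varphi_{t+T}$ with the solution of \eqref{phi} started from $X_t$ at time $t$. By \eqref{explicit} and
\eqref{Delta},
\[
\Delta_{t+T}\le\Delta_t\Big(1+X_t\int_t^{t+T}b_1(\La_s)\e^{R_s-R_t}\d s\Big)^{-1}
+C\int_t^{t+T}Y_s\d s.
\]
The families $(\ln X_t)$ and $(\Delta_t)$ are tight, and the first integral tends to infinity in
probability as $T\to\infty$, uniformly in $t$. Letting $t\to\infty$ and then $T\to\infty$ shows that
$\Delta_t\to0$ in probability.
\end{proof}

\begin{prop}\label{p3}
Assertion $(i)$ of Theorem \ref{main2} holds.
\end{prop}

\begin{proof}
We use Harris' theorem in the following form \cite{HM}. Suppose that a kernel $P$ satisfies
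$PV\le\kappa V+C_0$ with $V\ge0$ and $\kappa<1$, and that $P(z,\cdot)\ge\veps\varpi$ on $\{V\le R\}$ for
some $R>2C_0/(1-\kappa)$. Then $P$ has a unique stationary distribution, and $P^n(z,\cdot)$ converges
to it geometrically in total variation, at a rate independent of $z$.

Take $V=\e^{\theta W}$ from Lemma \ref{lyap}. Then $P_TV\le\e^{-cT}V+C_0$ with $C_0$ independent of $T$,
and $\{V\le4C_0\}$ is compact. Lemma \ref{minor} applies by Proposition \ref{p2}, so the hypotheses
hold for $P=P_T$ with $T$ large. A stationary distribution $\nu$ of $(Z_t)$ on $E$ exists by
Proposition \ref{p2}, and it must be that of $P_T$. The estimate extends to all $t$ because the
distance to $\nu$ is nonincreasing. Finally, $H_t/t\to\lambda$ and Birkhoff's theorem give
$\nu(h)=\lambda$.
\end{proof}

\begin{prop}\label{p4}
Assertion $(ii)$ of Theorem \ref{main2} holds.
\end{prop}

\begin{proof}
By Lemma \ref{key} we have $\sigma>0$, and Lemma \ref{minor} applies by Proposition \ref{p2}. Fix the
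exponent $p_0>0$ for which \eqref{llt} is to be proved. Take $V,\Psi,\K$ from Lemma \ref{Psi} with
$\theta<p_0<q$, and enlarge $\K$ so that it contains the support of $\varpi$. A linear change of time
preserves the form of the model and of the assertion. We may therefore assume that
\begin{equation}\label{minor1}
P_t(z,\cdot)\ge\veps\varpi\qquad\text{for }z\in\K,\ 1\le t\le2.
\end{equation}

(1) \emph{Regeneration.} Let $\varrho(z,\cdot)\le1$ be a jointly measurable density of
$\veps\one_\K(z)\varpi$ with respect to $P_1(z,\cdot)$. Let $\zeta_1,\zeta_2,\dots$ be independent uniform
variables on $[0,1]$, independent of $Z$, with $\zeta_n$ revealed at time $n$. Call an integer $n\ge1$
a renewal time if $\zeta_n\le\varrho(Z_{n-1},Z_n)$, and let $\tau$ be the first one. Given that $n$ is a
renewal time, $Z_n$ has law $\varpi$ and is independent of the earlier renewal times.

For each compact $\K_1\subset E$ there are $m$ and $C$ such that, for all $t\ge0$ and all initial laws,
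\begin{equation}\label{soon}
\p(Z_t\in\K_1,\ \tau>t)\le C\,\p(t<\tau\le t+m).
\end{equation}
Indeed, by Lemma \ref{minor}, a process in $\K_1$ at time $t$ is in $\K$ at an integer time a bounded
distance ahead, with probability bounded below. It then renews one step later with probability
$\veps$. Integrating \eqref{soon} gives $\E_z\int_0^\tau\one_\K(Z_t)\d t\le C$. So \eqref{Psieq} and
Dynkin's formula yield
\begin{equation}\label{cycle}
\E_z\int_0^\tau V(Z_t)\d t\le C(1+V(z)).
\end{equation}
Since $y\le V$ and $\int_0^\infty Y_t\d t=\infty$, we have $\tau<\infty$ a.s. Hence the chain $(Z_n)$ is
Harris recurrent. Up to a constant factor it has a unique $\sigma$-finite invariant measure
\cite[Chapter 10]{MT}, namely
\[
\nu_0=\sum_{k\ge0}\p_\varpi(Z_k\in\cdot\,,\ \tau>k).
\]
The measure $\int_0^1\nu_0P_s\d s=\E_\varpi\int_0^\tau\one_{\{Z_t\in\cdot\}}\d t$ is invariant under every
$P_t$, and it integrates $V$ by \eqref{cycle}. By uniqueness it is a multiple of $\nu_0$. So $\nu_0$ is
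invariant under every $P_t$, and the two measures coincide. In particular $\nu_0(V)<\infty$ and
$0<\nu_0(h)<\infty$. Put $\nu=\nu_0/\nu_0(h)$.

(2) \emph{The tail of $\tau$.} Let $f\in\mathscr G$. For small $p$, \eqref{Up} gives
$U_p\le C(1+\bar U)$, because $y^px^{-Cp^2}\le1+y^\theta x^{-Cp\theta}$. Also
$y^{1+\theta}x^{-\eta/2}\le y^\theta x^{-\eta}+y^{2+\theta}$. Hence, uniformly for small $p$,
\[
U_p+|\A U_p|\le C(1+V),\qquad yU_p\le CV.
\]
The function $\E_zV(Z_t)$ is bounded, and all moments of $X_t^{\pm1}$ and $Y_t$ are locally bounded in
$t$. Dynkin's formula and the independence of $Z_\tau$ and $\tau$ therefore give, for $s>0$,
\begin{equation}\label{dynkin}
\varpi(U_p)\,\E_z\e^{-s\tau}=U_p(z)+\E_z\int_0^\tau\e^{-st}(\A-s)U_p(Z_t)\,\d t.
\end{equation}
Set
\[
\kappa(z)=\varpi(\Phi)-\Phi(z)+\E_z\int_0^\tau h(Z_t)\d t.
\]
Take $f\le\gamma$, $0<\delta<\pi^\varphi(f)$ and $s=\frac12p^2(\pi^\varphi(f)-\delta)$. For small $p$,
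\eqref{Up} gives $(\A-s)U_p\ge-p(h+Cpy)U_p$. Moreover $U_p=1+p\Phi+O(p^2)$ on compact sets. By
\eqref{dynkin}, \eqref{cycle} and dominated convergence,
\[
1-\E_z\e^{-s\tau}\le p\kappa(z)+o(p),\qquad p\downarrow0.
\]
With $f\ge\gamma$ and $s=\frac12p^2(\pi^\varphi(f)+\delta)$ we have $(\A-s)U_p\le-p(h-Cpy)U_p$, and the
opposite inequality follows. Letting $\pi^\varphi(f)\to\sigma^2$ and $\delta\to0$, we obtain
$s^{-1/2}(1-\E_z\e^{-s\tau})\to\sqrt2\,\kappa(z)/\sigma$ as $s\downarrow0$. The same argument applies to
the initial law $\varpi$, with $\kappa(z)$ replaced by $\varpi(\kappa)=\nu_0(h)$. By Karamata's
Tauberian theorem \cite[Corollary 8.1.7]{BGT},
\begin{equation}\label{tail}
\sqrt n\,\p_z(\tau>n)\to\sqrt{\frac2\pi}\,\frac{\kappa(z)}\sigma,\qquad
\sqrt n\,\p_\varpi(\tau>n)\to\sqrt{\frac2\pi}\,\frac{\nu_0(h)}\sigma>0.
\end{equation}
(If $\kappa(z)=0$, use $\p_z(\tau>n)\le C(1-\E_z\e^{-\tau/n})$ instead.) In particular
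$\nu_0(E)=\E_\varpi\tau=\infty$.

(3) \emph{Convergence on compact sets.} We use the following case of \cite[Theorem 1.5]{CD}. If a law
on the positive integers has arithmetic span $1$ and tail asymptotic to $c/\sqrt n$, then its renewal
sequence is asymptotic to $1/(\pi c\sqrt n)$. As $\p_\varpi(\tau=1)=\veps>0$, the renewal sequence
$(\mathsf u_n)$ of $\tau$ under $\p_\varpi$ satisfies
\[
\sqrt n\,\mathsf u_n\to\mathsf c:=\frac{\sigma}{\sqrt{2\pi}\,\nu_0(h)}.
\]

Call a nonnegative sequence $(d_k)$ admissible if $\sum_{k\ge n}d_k=O(n^{-1/2})$ and $d_n=o(n^{-1/2})$.
For such a sequence and every $l$,
\begin{equation}\label{conv}
\limsup_{n\to\infty}\sqrt n\sum_{k=l}^n\frac{d_k}{\sqrt{1+n-k}}\le\sqrt2\sum_{k\ge l}d_k.
\end{equation}
Indeed, the terms with $k\le n/2$ give the right-hand side. For fixed $l'$, those with
$n/2<k\le n-l'$ contribute at most $C/\sqrt{l'}$, and the remaining ones contribute $o(1)$.

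By \eqref{tail}, $(\p_z(\tau=k))$ is admissible. Hence the probability
$\mathsf u_n^z=\sum_k\p_z(\tau=k)\mathsf u_{n-k}$ of a renewal at time $n$ also satisfies
$\sqrt n\,\mathsf u_n^z\to\mathsf c$. Decomposing at the last renewal time,
\[
P_n(z,\cdot)=\p_z(Z_n\in\cdot\,,\ \tau>n)
+\sum_{k=0}^{n-1}\mathsf u^z_{n-k}\,\p_\varpi(Z_k\in\cdot\,,\ \tau>k).
\]
Let $\K_1$ be compact. By \eqref{soon} and \eqref{tail}, the first term has mass $o(n^{-1/2})$ on $\K_1$,
and the sequence $(\p_\varpi(Z_k\in\K_1,\tau>k))$ is admissible. Treating finitely many $k$ directly and
the others by \eqref{conv}, we obtain
\begin{equation}\label{local}
\big|\sqrt n\,P_n(z,\cdot)-\mathsf c\,\nu_0\big|(\K_1)\to0.
\end{equation}

(4) \emph{Unbounded functions and continuous time.} By \eqref{local} and \eqref{minor1}, we have
$P_s(z,\K)\le C(1+s)^{-1/2}$ for all real $s\ge0$. Put $\psi(s)=\E_z\Psi(Z_s)$ and
$\mathsf v(s)=\E_zV(Z_s)$. By Lemma \ref{Psi}, $\mathsf v$ is bounded, $|\psi|\le C\mathsf v$, and
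$\psi'\ge c\,\mathsf v-C(1+s)^{-1/2}$. Multiply the last inequality by $\e^{-\delta|s-t|}$ and integrate
by parts. For $t\ge1$ this gives
\[
c\int_0^\infty\e^{-\delta|s-t|}\mathsf v(s)\d s\le\frac{C_\delta}{\sqrt t}
+C\delta\int_0^\infty\e^{-\delta|s-t|}\mathsf v(s)\d s.
\]
For small $\delta$ the last term can be absorbed on the left. Since $\A V\le CV$, we have
$\mathsf v(t)\le C\mathsf v(s)$ for $t-1\le s\le t$, and therefore $\mathsf v(t)\le C/\sqrt t$.

Now $y^{p_0}/V\to0$ at infinity in $E$, and $\nu_0(V)<\infty$. So \eqref{local} improves to
\[
\int y^{p_0}\,\d\big|\sqrt n\,P_n(z,\cdot)-\mathsf c\,\nu_0\big|\to0.
\]
For $0\le s\le1$ we have $\nu_0P_s=\nu_0$ and $P_sy^{p_0}\le Cy^{p_0}$. The convergence thus extends to
$t=n+s$, uniformly in $s$. As $\mathsf c\,\nu_0=\sigma\nu/\sqrt{2\pi}$, this is \eqref{llt}. By
uniqueness, $\nu$ does not depend on the choice of $p_0$.
\end{proof}

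\noindent\textbf{Proof of Theorems \ref{main} and \ref{main2}.}
Theorem \ref{main} is the combination of Propositions \ref{p1} and \ref{p2}, and Theorem \ref{main2}
that of Propositions \ref{p3} and \ref{p4}. \qed

\begin{rem}
Condition \eqref{noise} cannot be deleted from Theorem \ref{main2}. If $N=1$ and $\alpha=\beta=0$, then
\eqref{model} is an ordinary differential equation, and convergence in total variation fails for every
nonconstant solution. Moreover $\sigma=0$ in this case, so a critical predator dies out by
Theorem \ref{main}$(iv)$. When $\alpha\equiv\beta\equiv0$ and $N>1$, Theorem \ref{main} still applies in
full, but we do not determine which models satisfy the conclusions of Theorem \ref{main2}.
\end{rem}

\end{document}
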